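\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Simp}{\mathsf{S}_2}
\newcommand{\two}{\mathbf{2}}

\begin{document}
\title{Action representability of internal groupoids via truncated nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gran and Gray states that being semi-abelian, action representable and algebraically coherent with normalizers is a property of a category $\C$ exactly when it is a property of the category $\Grpd(\C)$ of its internal groupoids. Their proof uses commutator calculus to cut a generic split extension of reflexive graphs down to one of groupoids. We show that nothing has to be cut down if $2$-truncated simplicial objects are used in place of reflexive graphs: there, a generic split extension whose kernel is a groupoid already consists of groupoids. This gives a short proof of the theorem without commutators or centralizers, and shows that it remains true when algebraic coherence is omitted on both sides.
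\end{abstract}
\maketitle

\section{Preliminaries}\label{prelims}

We work with \emph{semi-abelian} categories \cite{JMT}, that is, pointed, Barr-exact, protomodular categories with finite colimits. A \emph{split extension} with kernel $X$ is a diagram
\begin{equation}\label{ext}
\xymatrix{
X \ar[r]^{\kappa} & A \ar@<0.5ex>[r]^{\alpha} & B \ar@<0.5ex>[l]^{\beta}
}
\end{equation}
with $\alpha\beta=1_B$ and $\kappa=\ker(\alpha)$. We regard $X$ and $B$ as subobjects of $A$ by means of $\kappa$ and $\beta$. The following basic facts hold in every semi-abelian category (see \cite{BB}):
\begin{enumerate}[(F1)]
\item a morphism with zero kernel is a monomorphism;
\item in \eqref{ext} one has $X\wedge B=0$ and $X\vee B=A$;
\item the normal subobjects (kernels) are the zero classes of equivalence relations, and their direct images along regular epimorphisms are normal;
\item a commutative square $rf=gq$ is a pullback if $q$ and $r$ are regular epimorphisms and $f$ restricts to an isomorphism from $\ker(q)$ to $\ker(r)$.
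\end{enumerate}

The split extensions with a fixed kernel $X$ form a category. A morphism from \eqref{ext} to $(\kappa',\alpha',\beta')$ is a pair $v\colon A\to A'$, $w\colon B\to B'$ with $v\kappa=\kappa'$, $\alpha'v=w\alpha$ and $v\beta=\beta'w$. A terminal object of this category is called a \emph{generic split extension}. A semi-abelian category
\begin{itemize}
\item is \emph{action representable} \cite{BJK} if every object is the kernel of a generic split extension;
\item \emph{has normalizers} \cite{Gray14} if, for every subobject $S$ of an object $A$, there is a largest subobject of $A$ containing $S$ as a normal subobject;
\item is \emph{algebraically coherent} \cite{CGV} if, for every split extension \eqref{ext} and all subobjects $U,V$ of $A$ containing $B$,
\begin{equation}\label{coherent}
U\vee V=A\quad\Longrightarrow\quad (X\wedge U)\vee(X\wedge V)=X.
\end{equation}
\end{itemize}

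If $\C$ is semi-abelian then so is each functor category $\C^\I$. Its finite limits and colimits are computed componentwise, and hence so are meets and joins of subobjects. A subobject in $\C^\I$ is normal exactly when all its components are. Like Gran and Gray \cite{GG}, we start from the following result on functor categories (see \cite[Theorem 4.8]{Gray14} and \cite[Theorem 4.2]{Gray17}, and \cite{Gray26} for a recent generalization).

\begin{theorem}[Gray]\label{thm:gray}
For a semi-abelian category $\C$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\C$ is action representable and has normalizers;
\item the category $\C^\two$ of morphisms of $\C$ is action representable;
\item $\C^\I$ is action representable for every finite category $\I$.
\end{enumerate}
\end{theorem}

We also use two classical facts about groupoids in a semi-abelian category $\C$:
\begin{enumerate}[(G1)]
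\item a reflexive graph in $\C$ with a composition satisfying the source, target and unit axioms of an internal category is an internal groupoid; this holds in any Mal'tsev category \cite{CPP};
\item the category $\Grpd(\C)$ of internal groupoids and internal functors is semi-abelian \cite[Lemma 4.1]{BG}.
\end{enumerate}

\section{Truncated simplicial objects and groupoids}

Let $\Delta_2$ be the finite category of the ordered sets $\{0\}$, $\{0<1\}$, $\{0<1<2\}$ and the monotone maps between them. For a semi-abelian category $\C$, put $\Simp(\C)=\C^{\Delta_2^{\mathrm{op}}}$. An object $A$ of $\Simp(\C)$ consists of a reflexive graph
\[
d_0,d_1\colon A_1\to A_0,\qquad s_0\colon A_0\to A_1,
\]
together with faces $d_0,d_1,d_2\colon A_2\to A_1$ and degeneracies $s_0,s_1\colon A_1\to A_2$ such that $s_0s_0=s_1s_0$ and
\begin{gather}
d_0d_2=d_1d_0,\qquad d_0d_1=d_0d_0,\qquad d_1d_1=d_1d_2,\label{faces}\\
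d_0s_0=d_1s_0=d_1s_1=d_2s_1=1,\qquad d_2s_0=s_0d_1,\qquad d_0s_1=s_0d_0.\label{degs}
\end{gather}
We associate with $A$ the normal subobject
\[
N(A)=\ker(d_0)\wedge\ker(d_2)
\]
of $A_2$. This defines a functor $N\colon\Simp(\C)\to\C$ which preserves finite limits, and therefore monomorphisms.

After two standard lemmas we come to the key step, Theorem \ref{thm:key}. The main result, Theorem \ref{thm:main}, then follows formally.

\begin{lemma}\label{lem:nerve}
Let $\C$ be a semi-abelian category. The $2$-truncated nerve is an equivalence between $\Grpd(\C)$ and the full subcategory of $\Simp(\C)$ on the objects $A$ with $N(A)=0$.
\end{lemma}
\begin{proof}
Given $A$ in $\Simp(\C)$, let $P=A_1\times_{A_0}A_1$ be the pullback of $d_0$ and $d_1$, the object of composable pairs. The morphism $\varphi=(d_2,d_0)\colon A_2\to P$ has kernel $N(A)$. The first projection $P\to A_1$ has the section $(1,s_0d_0)=\varphi s_1$ and the kernel $(0,k)=\varphi s_0k$, where $k$ is the kernel of $d_1\colon A_1\to A_0$. Both factor through $\varphi$, so $\varphi$ is a regular epimorphism by (F2). By (F1), it is invertible exactly when $N(A)=0$.

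In that case identify $A_2$ with $P$. Apart from the face $d_1\colon P\to A_1$, all the structure of $A$ is then determined by its reflexive graph. The identities involving this face say precisely that it is a composition as in (G1). A morphism between two such objects is a morphism of reflexive graphs preserving the composition, that is, an internal functor.
\end{proof}

From now on we identify $\Grpd(\C)$ with this subcategory of $\Simp(\C)$. By the properties of $N$, it is closed under finite limits and subobjects.

\begin{lemma}\label{lem:core}
Let \eqref{ext} be a generic split extension in a semi-abelian category. If $K$ is a normal subobject of $A$ and $K\leq B$, then $K=0$.
\end{lemma}
\begin{proof}
The subobject $K$ is also normal in $B$, and $\alpha$ and $\beta$ restrict to the identity on it. Taking quotients gives the diagram
\[
\xymatrix{
X\ar[r]^{\kappa}\ar@{=}[d] & A \ar@<0.5ex>[r]^{\alpha}\ar[d]_{q} & B\ar@<0.5ex>[l]^{\beta}\ar[d]^{r}\\
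X\ar[r]^-{q\kappa} & A/K \ar@<0.5ex>[r]^{\bar\alpha} & B/K.\ar@<0.5ex>[l]^{\bar\beta}
}
\]
By (F4) the square $r\alpha=\bar\alpha q$ is a pullback, so the lower row is a split extension with kernel $X$. Any morphism out of a terminal object has a left inverse. Hence $q$ is a monomorphism, and $K=0$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\C$ be a semi-abelian category, and let \eqref{ext} be a generic split extension in $\Simp(\C)$. If $X$ is a groupoid, then so are $A$ and $B$.
\end{theorem}
\begin{proof}
We first show that, as subobjects of $A_2$,
\begin{equation}\label{edges}
d_0^{-1}(B_1)\wedge d_2^{-1}(B_1)=B_2.
\end{equation}
Call the left-hand side $W$; it contains $B_2$. The faces $d_0$ and $d_2$ send $W\wedge X_2$ into $B_1\wedge X_1=0$, so $W\wedge X_2\leq N(X)=0$. By (F1), the restriction $W\to B_2$ of $\alpha_2$ is a monomorphism. It is also a retraction of the inclusion $B_2\to W$, and so $W=B_2$.

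Now consider the direct image
\[
D=d_1(N(A))\leq A_1.
\]
It is normal by (F3), since $d_1$ is a split epimorphism. By \eqref{edges} we have $N(A)\leq B_2$, and hence $D\leq B_1$. By the last two identities in \eqref{faces}, both faces $A_1\to A_0$ vanish on $D$. Define normal subobjects $K_n$ of $A_n$ by
\[
K_0=0,\qquad K_1=D,\qquad K_2=d_0^{-1}(D)\wedge d_1^{-1}(D)\wedge d_2^{-1}(D).
\]
The faces send $K_2$ into $K_1$ and $K_1$ into $K_0$. The degeneracies send $K_1$ into $K_2$, because by \eqref{degs} each $d_is_j\colon A_1\to A_1$ either is the identity or vanishes on $D$. Thus $K$ is a normal subobject of $A$ in $\Simp(\C)$.

From $D\leq B_1$ and \eqref{edges} we get $K\leq B$, so $K=0$ by Lemma \ref{lem:core}. Since $N(B)\leq N(A)\leq K_2$, both $A$ and $B$ are groupoids.
\end{proof}

The other two properties in the main theorem pass to subcategories for elementary reasons.

\begin{proposition}\label{prop:sub}
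Let $\X$ and $\Y$ be semi-abelian categories, with $\X$ a full subcategory of $\Y$ closed under finite limits and subobjects. If $\Y$ has normalizers, then so does $\X$. If $\Y$ is algebraically coherent, then so is $\X$.
\end{proposition}
\begin{proof}
An object of $\X$ has the same subobjects and the same equivalence relations in $\X$ as in $\Y$. By (F3) it also has the same normal subobjects. Hence the normalizer in $\Y$ of one of its subobjects is also the normalizer in $\X$. Likewise, a split extension in $\X$ is a split extension in $\Y$, and \eqref{coherent} has the same meaning for it in both categories.
\end{proof}

Part (b) of the next theorem is the main theorem of \cite{GG}.

\begin{theorem}\label{thm:main}
Each of the following properties holds for a category $\C$ if and only if it holds for $\Grpd(\C)$:
\begin{enumerate}[\rm(a)]
\item being semi-abelian and action representable, with normalizers;
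\item being semi-abelian, action representable and algebraically coherent, with normalizers.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\C$ satisfies (a). By Theorem \ref{thm:gray}, the categories $\Simp(\C)$ and $\Simp(\C)^\two\cong\C^{\Delta_2^{\mathrm{op}}\times\two}$ are action representable. The same theorem, applied to $\Simp(\C)$, shows that $\Simp(\C)$ has normalizers. If $\C$ is algebraically coherent then so is $\Simp(\C)$, since \eqref{coherent} can be checked componentwise. By (G2) and Proposition \ref{prop:sub}, $\Grpd(\C)$ is therefore semi-abelian with normalizers, and is algebraically coherent if $\C$ is. For a groupoid $X$, the generic split extension with kernel $X$ in $\Simp(\C)$ lies in the full subcategory $\Grpd(\C)$ by Theorem \ref{thm:key}, and so it is generic there too.

Conversely, suppose that $\Grpd(\C)$ satisfies (a). The discrete groupoid functor $I\colon\C\to\Grpd(\C)$ is full and faithful, with right adjoint $R(G)=G_0$. Hence $\C$ has finite limits and colimits, and the discrete groupoids are closed under finite colimits. Finite limits of groupoids are then computed componentwise, so the discrete groupoids are closed under these as well. They are also closed under subobjects: if $f\colon G\to I(C)$ is a monomorphism, then so is $f_1=f_0d_0$, which forces the split epimorphism $d_0\colon G_1\to G_0$ to be invertible. A full subcategory of a semi-abelian category closed under finite limits and colimits is semi-abelian, so $\C$ is semi-abelian. By Proposition \ref{prop:sub} it has normalizers, and it is algebraically coherent if $\Grpd(\C)$ is.

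Finally, let $X$ be an object of $\C$. Both $I$ and $R$ preserve split extensions, and the unit at $X$ and the counit at $I(X)$ are identities. So $I\dashv R$ induces an adjunction between the split extensions with kernel $X$ and those with kernel $I(X)$. As right adjoints preserve terminal objects, $R$ takes the generic split extension with kernel $I(X)$ to a generic split extension with kernel $X$.
\end{proof}

\begin{remark}
For groups, generic split extensions of internal groupoids go back to Norrie's actor of a crossed module \cite{Norrie}; see \cite{Ramasu}. The only earlier proof of Theorem \ref{thm:main}(b) that we know of is that of Gran and Gray \cite{GG}, whose result was later applied to $2$-groupoids by Egner and Gran \cite{EG}. The idea of applying Theorem \ref{thm:gray} to a functor category containing $\Grpd(\C)$ comes from \cite{GG}. So do the restriction of normalizers to subcategories and the use of discrete groupoids for the converse.

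The difference lies in the return from the functor category to groupoids, which takes up most of \cite{GG}. There, centralizers are used to construct a subextension of a generic split extension of reflexive graphs. The proof that it consists of groupoids relies on the agreement of the Smith and Huq commutators, the distributivity of commutators over joins, a description of centralizers in functor categories, and the Jacobi identity for normal subobjects. Theorem \ref{thm:key} replaces this construction and needs none of these results, which is why algebraic coherence plays no part in it.

The two lemmas above are not new. Lemma \ref{lem:nerve} is a truncated form of the characterization of nerves by their Moore complexes; see Loday \cite{Loday} for groups and Duvieusart \cite{Duv} for Mal'tsev categories. Lemma \ref{lem:core} is an elementary part of the theory of faithful split extensions \cite{BJ}. The subobject $D$ in the proof of Theorem \ref{thm:key} is the one factored out when forming the fundamental groupoid of a simplicial object \cite{Duv}. That theorem was suggested by the classical fact that an exponential $X^Y$ of simplicial sets is the nerve of a groupoid whenever $X$ is.
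\end{remark}

Set $\Grpd^0(\C)=\C$ and $\Grpd^{n+1}(\C)=\Grpd(\Grpd^n(\C))$. Induction on $n$ gives the following statement, whose algebraically coherent case is in \cite{GG}.

\begin{corollary}
Let $\C$ be semi-abelian and action representable, with normalizers. Then, for every $n\geq0$, the category $\Grpd^n(\C)$ of $n$-fold groupoids has the same properties, and it is algebraically coherent if $\C$ is.\qed
\end{corollary}

\begin{example}
Theorem \ref{thm:key} fails for reflexive graphs, even in the category of groups, so the passage to degree $2$ is essential. Regard the split extension $\mathbb Z/3\to S_3\rightleftarrows\mathbb Z/2$ as a split extension of reflexive graphs with trivial groups of objects. Its kernel is a groupoid, because $\mathbb Z/3$ is abelian. Its morphism to the generic split extension of reflexive graphs is injective on $\mathbb Z/3$. It is therefore injective on $S_3$, all of whose non-trivial normal subgroups contain $\mathbb Z/3$. So $S_3$ embeds in the subgroup $\ker(d_0)\wedge\ker(d_1)$ of the middle term of the generic split extension. In an internal groupoid this subgroup is abelian by the Eckmann--Hilton argument, so that middle term is not a groupoid.
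\end{example}

\end{document}
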